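\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\M}{\operatorname{M}}
\newcommand{\PP}{\operatorname{PP}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Hexagons with arbitrary dents: the ten symmetry classes]{Lozenge tilings of hexagons with arbitrary dents:\\ the ten symmetry classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciucu and Fischer expressed the number of lozenge tilings of a hexagon with unit dents along five sides as a Pfaffian with explicit entries, and asked for such an expression when all six sides are dented. We give one for each of the ten symmetry classes of tilings. For every lattice hexagon, every group of its symmetries and every invariant set of dents, the number of invariant tilings is a classical plane partition number times a single Pfaffian or determinant with explicit entries. We also extend Stanley's factorization of the number of centrally symmetric tilings to hexagons with an even number of pairs of dents.
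\end{abstract}

\maketitle

\section{Introduction}

By a theorem of MacMahon \cite{Mac}, the lattice hexagon with sides $a,b,c,a,b,c$ has
\begin{equation}
\PP(a,b,c)=\prod_{i=1}^a\prod_{j=1}^b\frac{c+i+j-1}{i+j-1}
\end{equation}
lozenge tilings. Stanley \cite{Sta} sorted the tilings invariant under a group of symmetries of the hexagon into ten classes. Each class is counted by a product formula. The last cases were settled by Andrews \cite{And}, Kuperberg \cite{Ku1} and Stembridge \cite{Ste}.

Tilings of hexagons with dents on three alternating sides were counted by Eisenk\"olbl \cite{Eis} and Ciucu \cite{Ciu}. Ciucu and Fischer \cite{CF} found a Pfaffian with explicit entries when one of the three sides carrying the minority type of dent is left intact, and also when opposite sides have equal lengths. In general they obtained a Pfaffian of Pfaffians, and asked for a single explicit one. Gilmore \cite{Gil} later gave determinant formulas, based on an inverse Kasteleyn matrix, that also allow interior holes. Condon treated dents on two sides, both for all tilings \cite{Co1} and for vertically symmetric ones \cite{Co2}. For totally symmetric self-complementary tilings, Ayyer and Chhita \cite{AC} computed the inverse Kasteleyn matrix. For that class their result leads to a formula of the kind considered here, with different entries.

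This paper treats all ten classes, with dents anywhere on the six sides. The case of the trivial group answers the question in \cite{CF}. Most of the work concerns the six classes in which some symmetry exchanges up-pointing and down-pointing triangles. Apart from \cite{AC}, we know of no earlier explicit formulas covering arbitrary dents in these classes.

As in Kuperberg's work \cite{Ku1,Ku2}, we view symmetric tilings as matchings of quotient graphs. We solve the Kasteleyn equations of these graphs by residues, starting from three hypergeometric polynomials that add up to zero (the classical Pad\'e identity for a binomial). Two further observations are needed. The componentwise product of two such triples solves the equations for the half-turn, and a free boundary is handled by dividing by suitable linear forms.

\section{Statement of main results}

Let $a,b,c\ge1$ and $k\ge0$, and let $H$ be the hexagon with sides $c,b+k,a,c+k,b,a+k$, clockwise from the top. Up to rotation, this is the general lattice hexagon. Put
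$$
d=a+b+c+k-1,\qquad (A_1,A_2,A_3)=(b+c+k,\ c+a+k,\ a+b+k).
$$
Following Cook and Nagel \cite{CN}, we name a unit triangle by a monomial $X^xY^yZ^z$, where $x,y,z$ count the rows that separate it from the northwestern, northeastern and southern sides. We also write $X_1,X_2,X_3$ and $x_1,x_2,x_3$, with indices modulo~$3$. Up-pointing triangles have degree $d$. A down-pointing triangle $v$ has degree $d-1$ and neighbors $Xv,Yv,Zv$. The hexagon is given by $0\le x_s<A_s$. A \emph{dent of type $\al$ and index $s$} is an up-pointing triangle of $H$ with $x_s=0$. A \emph{dent of type $\be$ and index $s$} is a down-pointing one with $x_s=A_s-1$.

The possible symmetries are generated by the rotation $\rho:X\mapsto Y\mapsto Z\mapsto X$, the reflection $\sigma:X\leftrightarrow Y$ in the vertical axis, the half-turn
$$
\iota:m\mapsto m^*=X^{A_1-1}Y^{A_2-1}Z^{A_3-1}/m,
$$
and the reflection $\tau:m\mapsto\bar m=\sigma m^*$ in the horizontal axis. The last two require $k=0$. Up to conjugacy there are ten groups: the four groups $1,\langle\rho\rangle,\langle\sigma\rangle,\langle\rho,\sigma\rangle$, and the six groups
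\begin{gather*}
{\rm SC}=\langle\iota\rangle,\qquad {\rm CSC}=\langle\rho,\iota\rangle,\\
{\rm S}=\langle\tau\rangle,\qquad {\rm SSC}=\langle\sigma,\tau\rangle,\qquad
{\rm TS}=\langle\rho,\tau\rangle,\qquad {\rm TSSC}=\langle\rho,\sigma,\tau\rangle .
\end{gather*}
Let $\Gamma$ be one of them. Suppose that it preserves $H$ and a set $D$ of dents, and let $\M_\Gamma(H\setminus D)$ be the number of $\Gamma$-invariant tilings of $H\setminus D$. For SC we rotate $H$ so that $a\equiv b\pmod 2$. We make three assumptions, without which $\M_\Gamma(H\setminus D)=0$.

\begin{enumerate}
\item If $\sigma\in\Gamma$, then $D$ contains all dents fixed by $\sigma$. (The triangles on the axis must be paired with each other, by forced lozenges.) The orbits of these compulsory dents are ignored from now on, and $n$ denotes the number of other orbits in $D$.
\item If $\rho\in\Gamma$, then $3\mid k$. (Otherwise $\rho$ fixes a triangle.)
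\item If $\Gamma$ is SC or CSC and $a\equiv b\equiv c\pmod2$, then $n\equiv a\pmod 2$. (A tiling pairs up the remaining orbits of triangles.)
\end{enumerate}

Define
$$
\begin{array}{lllll}
k_0=k,&\ba=(a,b,c+k_0),&\mathbf e=(1,1,-1),&\mu=Z&\text{if }\rho\notin\Gamma,\\[2pt]
k_0=k/3,&\ba=(a+k_0,b+k_0,c+k_0),&\mathbf e=(1,1,1),&\mu=XYZ&\text{if }\rho\in\Gamma.
\end{array}
$$
Let $\ep=1$ if $\sigma\in\Gamma$ and $c+k_0$ is odd, let $\ep=-1$ if $\Gamma$ is SC or CSC and $n$ is odd, and let $\ep=0$ otherwise. Let $P$ be the number of $\Gamma$-invariant tilings of the undented, centrally symmetric hexagon with sides $\ba+\ep\mathbf e$. This number is positive, and is given by the classical product formula for its class (see the table in \cite{Ku1}).

\begin{theo}\label{six}
Let $\Gamma$ be one of {\rm SC, CSC, S, SSC, TS, TSSC}. List the orbits of dents $\de_1,\dots,\de_n$ in their order along the boundary of $H/\Gamma$,\footnote{If $\tau\in\Gamma$, the sides of $H$ project to an arc, which we follow from one end to the other. Otherwise they project to a circle. If $\ep=-1$ we start at the position $\de_0$ of Proposition~\ref{rot}.} and put $\de_{n+1}=*$. Then
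\begin{equation}\label{main}
\M_\Gamma(H\setminus D)=P\cdot\Pf\Big[\big(E(\de_i,\de_j)\big)_{1\le i<j\le2\lceil n/2\rceil}\Big].
\end{equation}
The entries are given explicitly by Proposition~\ref{rot} for {\rm SC} and {\rm CSC}, and by Proposition~\ref{free} for the other four groups.
\end{theo}

The entries are built from a bounded number of finite binomial sums, each with a bounded number of summation indices. These bounds are absolute.

For the other four groups, products and single sums suffice. Given a dent $\be$ of index $s$, let $H_\be$ be the centrally symmetric hexagon cut out of $H$ by $x_{s+1}<A_{s+1}-k$. It contains $\be$. For a dent $\al$ in $H_\be$, let $2\ell$ be the number of vertices on a path from $\al$ to $\be$ along the outer face of the dual graph of $H_\be$, and put
\begin{equation}\label{gbeta}
g_\be(\al)=(-1)^{\ell+1}\,\M(H_\be\setminus\{\al,\be\})/\M(H_\be).
\end{equation}
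Here $\M$ counts all tilings, and the numerator is a single hypergeometric sum by \cite[Propositions 3 and 4]{CF}. Put $g_\be(\al)=0$ if $\al\notin H_\be$. For $0\le j<k_0$ let
\begin{equation}\label{pj}
(p_1,p_2,p_3)=\Big(a+1+\Big\lfloor\frac{k-1-j}2\Big\rfloor,\ b+1+\Big\lceil\frac{k-1-j}2\Big\rceil,\ c+1+j\Big),
\end{equation}
and for a dent $\al$ of index $s$ put
\begin{equation}\label{kappaj}
\kappa_j(\al)=(-1)^{x_{s+1}}\binom{-p_{s+1}}{x_{s+2}+1-p_{s+1}}\binom{-p_{s+2}}{x_{s+1}+1-p_{s+2}}\binom{p_1+p_2-2}{p_1-1}^{-1}.
\end{equation}

\begin{theo}\label{four}
Let $\Gamma$ be one of $1,\langle\rho\rangle,\langle\sigma\rangle,\langle\rho,\sigma\rangle$, and let $\al_1,\dots,\al_{n_1},\be_1,\dots,\be_{n_2}$ represent the orbits of dents. If $\sigma\notin\Gamma$, let $\omega=1$ and $\mathcal J=\{0,\dots,k_0-1\}$. If $\sigma\in\Gamma$, let $\omega=2$ and keep in $\mathcal J$ only those $j$ with $c+j$ odd. Then $\M_\Gamma(H\setminus D)=0$ unless $n_1=n_2+|\mathcal J|$, and in that case
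\begin{equation}
\M_\Gamma(H\setminus D)=\frac{P}{\omega^{|\mathcal J|}}\,
\bigg|\det\Big(\sum_{\gamma\in\Gamma}\sgn(\gamma)f(\gamma\al_i)\Big)_{i,f}\bigg|,
\end{equation}
where $1\le i\le n_1$ and $f$ runs over $g_{\be_1},\dots,g_{\be_{n_2}}$ and the $\kappa_j$ with $j\in\mathcal J$.
\end{theo}

A determinant of order $n_1$ is, up to sign, a Pfaffian of order $2n_1$. For $\Gamma=1$ this is the order of the five-sided formula in \cite{CF}.

The third result needs some notation that is used throughout. Functions of $X,Y,Z$ are regarded as functions on the projective line $X+Y+Z=0$, and $O_s$ is its point $X_s=0$. The residue of a homogeneous rational function $f$ of degree $-2$ means the residue of $f\cdot(Y\,dX-X\,dY)$. For instance, $\Res_{O_1}f$ is the coefficient of $X^{-1}$ in $f(X,1,-1-X)$. The form $Y\,dX-X\,dY$ is preserved by $\rho$ and changes sign under~$\sigma$.

For a vector $\bp=(p_1,p_2,p_3)$ of non-negative integers with sum $|\bp|$, define $\pi^\bp=(\pi_1^\bp,\pi_2^\bp,\pi_3^\bp)$ by
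\begin{equation}\label{pi}
\pi^\bp_s=\sum_{i+j=p_s-1}\binom{-p_{s+1}}{i}\binom{-p_{s+2}}{j}X_{s+2}^{-p_{s+1}-i}(-X_{s+1})^{-p_{s+2}-j},
\end{equation}
and put
$$
U^\bp=Z\,\pi^{(p_1+1,p_2+1,p_3)},\qquad V^\bp=X\,\pi^{(p_1,p_2+1,p_3+1)},\qquad C_\bp=\frac{p_1!\,p_2!\,p_3!}{|\bp|!}.
$$
Let $\bp'=(\lceil p_1/2\rceil,\lfloor p_2/2\rfloor,\lfloor p_3/2\rfloor)$ and $\bp''=\bp-\bp'$. Stanley \cite{Sta} proved that $\M_{\rm SC}(H)=\PP(\ba')\PP(\ba'')$ when $a,b,c$ are not all odd. This factorization extends to dented hexagons as follows.

\begin{theo}\label{factor}
Let $\Gamma={\rm SC}$ and let $n$ be even. Let $\de_1,\dots,\de_n$ be the dents of type $\al$ in $D$, with indices $s_1,\dots,s_n$. For variable points $\xi^1,\dots,\xi^n$ of the line, let $\Delta_\bp$ be $\PP(\bp)\,C_\bp^{n/2}$ times the determinant whose $i$-th row lists the values at $\xi^i$ of
$$
X^rY^{n/2-1-r}U^\bp_{s_i}\quad\text{and}\quad X^rY^{n/2-1-r}V^\bp_{s_i},\qquad 0\le r<n/2 .
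$$
Then
$$
\M_{\rm SC}(H\setminus D)=\bigg|\Res_{\xi^1=O_{s_1+1}}\cdots\Res_{\xi^n=O_{s_n+1}}
\frac{\Delta_{\ba'}\,\Delta_{\ba''}\,\prod_i\de_i(\xi^i)}{\prod_{i<j}(\xi^i_2\xi^j_1-\xi^i_1\xi^j_2)}\bigg|.
$$
\end{theo}

\section{Two families of symmetric regions with few dents}

In this section $\M_\Gamma(\de,\zeta,\dots)$ is the number of invariant tilings when the orbits $\de,\zeta,\dots$ and the compulsory dents are removed. We compute the numbers of this kind that are needed for Theorem~\ref{six}, first for the two rotation groups and then for the four groups containing $\tau$.

The formulas involve \emph{triples} $F=(F_1,F_2,F_3)$ of homogeneous rational functions of a common degree. A triple comes with three disjoint finite sets $\Xi_1,\Xi_2,\Xi_3$ of \emph{auxiliary points}, which are empty unless specified and avoid the zeros of $XYZ(X-Y)(Y-Z)(Z-X)$. We require the poles of $F_t$ to lie in the sets $\{O_s\}\cup\Xi_s$ with $s\ne t$. We write $\Res_s$ for the sum of the residues over $\{O_s\}\cup\Xi_s$. A triple
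\begin{itemize}
\item has \emph{bounds} $(w_1,w_2,w_3)$ if its poles at $O_s$ have order at most $w_s$;
\item is \emph{plain} if $F_1+F_2+F_3=0$;
\item is \emph{twisted} (for the bounds $w$) if each $F_{s+1}-F_{s+2}$ is regular on $\Xi_s$ and has a pole of order at most $\lceil w_s/2\rceil$ at $O_s$.
\end{itemize}
Triples are multiplied componentwise. A permutation $\gamma$ of the variables acts by $(\gamma F)_{\gamma s}=\gamma(F_s)$, carrying the auxiliary points along. We set
$$
F^\Gamma=\sum_{\gamma\in\Gamma_0}\sgn(\gamma)\,\gamma F,\qquad \Gamma_0=\Gamma\cap\langle\rho,\sigma\rangle .
$$

Let $F$ have degree $-d-2$. For an up-pointing triangle $m$ put $h_s(m)=\Res_{s+1}(F_sm)$. Since $X+Y+Z=0$, the values of $h_s$ on the three neighbors of any down-pointing triangle add up to zero. If $m$ has non-negative exponents, the residue theorem gives
\begin{equation}\label{hh}
h_{s+1}(m)=-\Res_s(F_{s+1}m),\qquad h_{s+2}(m)=\Res_s(F_{s+2}m).
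\end{equation}
Hence $h_1=h_2=h_3$ for a plain triple, while for a twisted triple
\begin{equation}\label{tw}
h_{s+1}(m)=-h_{s+2}(m)\qquad\text{if }x_s\ge w_s/2 .
\end{equation}
If $x_s\ge w_s$, only auxiliary points contribute to \eqref{hh}.

\begin{lem}\label{triples}
Put $w_s=p_{s+1}+p_{s+2}$.

{\rm(a)} If $|\bp|\ge2$, then $\pi^\bp$ is plain, of degree $1-|\bp|$, with bounds $w_s-1$. If $p_{s+1},p_{s+2}\ge1$, then $\pi^\bp_{s+1}$ and $\pi^\bp_{s+2}$ attain the bound at $O_s$, with leading coefficient $\pm\binom{w_s-2}{p_{s+1}-1}$. Moreover $\rho\pi^{(p,p,p)}=\pi^{(p,p,p)}$ and $\sigma\pi^{(p,p,r)}=(-1)^{r-1}\pi^{(p,p,r)}$.

{\rm(b)} For a generic point $\xi=(\xi_1,\xi_2,\xi_3)$ of the line, the triple
$$
T^{\bp,s}=C_\bp\,\xi_1^{w_1}\xi_2^{w_2}\xi_3^{w_3}\big(U^\bp_s(\xi)\,V^\bp-V^\bp_s(\xi)\,U^\bp\big)
$$
is plain, of degree $-|\bp|$, with bounds $w$. At $\xi$, its components of index $s,s+1,s+2$ take the values $0,\pm1,\mp1$.

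{\rm(c)} Let $f,g$ be plain with bounds $w',w''$, and let $F=fg$. Then $F$ has bounds $w'+w''$, and $F_{s+1}-F_{s+2}$ has a pole of order at most $\max(w'_s,w''_s)$ at $O_s$.
\end{lem}

\begin{proof}
(a) Write $X_s=t_{s+1}-t_{s+2}$. Then $\pi_s^\bp$ is the residue of $\prod_i(t-t_i)^{-p_i}\,dt$ at $t=t_s$, and these residues add up to zero. Exchanging $t_1$ and $t_2$ sends $(X,Y,Z)$ to $-(Y,X,Z)$, which gives the rule for $\sigma$. The rest is visible in \eqref{pi}.

(b) By (a), $U=U^\bp$ and $V=V^\bp$ are plain with the stated degree and bounds. Hence $W=U_sV_{s+1}-U_{s+1}V_s$ does not depend on $s$, and so its pole at each $O_s$ has order at most $w_s$. Its degree is $-w_1-w_2-w_3$, so $X^{w_1}Y^{w_2}Z^{w_3}W$ is constant. Put $Y=1$ and let $X\to0$. Then $V_1\to0$, $U_1\to\pm\binom{|\bp|}{p_1}$ and $X^{w_1}V_2\to\pm\binom{p_2+p_3}{p_2}$. The constant is therefore $\pm1/C_\bp$.

(c) This follows from the identity
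\begin{equation}\label{diff}
F_{s+2}-F_{s+1}=f_sg_s+f_sg_{s+1}+f_{s+1}g_s,
\end{equation}
since $f_s$ and $g_s$ are regular at $O_s$.
\end{proof}

Let $L_\xi=\xi_2X-\xi_1Y$. We shall use triples of the forms $\Phi=T^{\bp,s}/L_\xi$ and $\Phi=T^{\bp,s}T^{\bq,s}/L_\xi$, with $\Xi_s=\{\xi\}$. In the second case $\Phi_{s+1}-\Phi_{s+2}$ is regular at $\xi$. In both cases, for $f$ of the appropriate degree and regular at $\xi$,
\begin{equation}\label{wave}
\Res_\xi(\Phi_tf)=\pm f(\xi)\qquad(t\ne s).
\end{equation}
For a dent $\be$ of index $s$ and a homogeneous rational function $\varphi(\xi)$ of degree $d$, define
$$
\langle\be\rangle\varphi=\Res_{\xi=O_{s+1}}\frac{\varphi(\xi)}{\xi_1\xi_2\xi_3\,\be(\xi)} .
$$
Call an up-pointing triangle with non-negative exponents \emph{outer} if $x_t=A_t$ for some $t$. These are the triangles just outside $H$ next to the dents of type $\be$. For an outer triangle $m$ with $x_s=A_s$ we have
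\begin{equation}\label{extract}
\langle\be\rangle\,m(\xi)=\begin{cases}1&\text{if }m=X_s\be,\\0&\text{otherwise.}\end{cases}
\end{equation}
The operator $\langle\be\rangle$ is always applied last, after the other residues have been evaluated for generic~$\xi$.

The link with tilings is Kasteleyn's theorem. For a graph $Q$, let $\M(Q)$ be its number of perfect matchings.

\begin{theo}[\cite{Kas}]\label{kast}
A connected plane graph $Q$ has an orientation in which each bounded face has an odd number of counterclockwise edges. Let $K$ be the skew adjacency matrix of any such orientation. Let $S$ be a set of vertices, none of which is enclosed by an even cycle of $Q\setminus S$. Then the principal submatrix of $K$ on $Q\setminus S$ has Pfaffian $\pm\M(Q\setminus S)$.
\end{theo}

The theorem is usually stated for $S=\emptyset$. Its proof uses only that even cycles enclosing an even number of vertices are oddly oriented, and this property passes to $Q\setminus S$. It follows that if $\M(Q)>0$ and $u\ne v$ lie on the outer face, then
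\begin{equation}\label{cramer}
K\psi=\pm\one_u\quad\Longrightarrow\quad|\psi(v)|=\M(Q\setminus\{u,v\})/\M(Q),
\end{equation}
where $\one_u$ is the indicator function of $u$.

\begin{prop}\label{rot}
Let $\Gamma$ be {\rm SC} or {\rm CSC}. Represent each orbit by a dent of type $\al$, taken on the southern side for {\rm CSC}. For such a dent $\zeta$, put $\psi_F(\zeta)=h_3(\zeta)$ if $z<A_3/2$, and $\psi_F(\zeta)=h_2(\zeta)$ otherwise. Let $\bb=\ba+\ep\mathbf e$, and for $\de$ of index $s$ define
$$
\Phi=\Big(\frac{\mu}{\mu(\xi)}\Big)^{\ep}\,\frac{T^{\bb',s}\,T^{\bb'',s}}{L_\xi},\qquad
G(\de,\zeta)=\langle\de^*\rangle\,\psi_{\Phi^\Gamma}(\zeta).
$$

{\rm(a)} If $\ep=0$, then $\M_\Gamma(\de,\zeta)=P\,E(\de,\zeta)$ for $\de\neq\zeta$, where $E(\de,\zeta)=|G(\de,\zeta)|$.

{\rm(b)} If $\ep=-1$, let $\de_0=X^cZ^{A_3-1}$ for {\rm SC} and $\de_0=X^{2a-1}Y^a$ for {\rm CSC}. Put $\bq=\ba+(1,1,1)$, $\Psi=\pi^{\bq'}\pi^{\bq''}$, $\kappa=\psi_\Psi$, and
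$$
E(\de,*)=\Big|\frac{\kappa(\de)}{\kappa(\de_0)}\Big|,\qquad
E(\de,\zeta)=\Big|G(\de,\zeta)-\kappa(\zeta)\frac{G(\de,\de_0)}{\kappa(\de_0)}\Big| .
$$
Then $\M_\Gamma(\de)=P\,E(\de,*)$, and $\M_\Gamma(\de_0,\de,\zeta)=P\,E(\de,\zeta)$ for distinct $\de_0,\de,\zeta$. If $\de_0\in\{\de,\zeta\}$, then $E(\de,\zeta)=0$.
\end{prop}

\begin{proof}
\emph{The graph.} Modulo $2$, the vector $\bb$ is $(0,0,0)$, $(0,0,1)$ or $(1,1,0)$. Call these cases I, II and III. In (b), $\bq$ has the same parities as $\bb$. In case I, the only one for CSC, the center of $H$ is a lattice point. In cases II and III it is the center of the lozenge formed by
$$
u=X^{(A_1-1)/2}Y^{(A_2-1)/2}Z^{A_3/2}\qquad\text{and}\qquad u/Z.
$$
There are then $ab+bc+ca\equiv a\pmod 2$ orbits of triangles. So if the number of removed orbits has the parity of $n$, this lozenge belongs to no invariant tiling in case II, and to all of them in case III.

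Take the dual graph of $H$, delete the central edge if there is one, and let $Q$ be the quotient by $\Gamma$. The central face of $Q$ has length $1$, $3$ or $5$, and all other bounded faces have length $6$. Orient $Q$ as in Theorem~\ref{kast}. In case III we then also delete the vertex $u$. A cycle enclosing $u$ encloses the only odd bounded face and hence is odd, so Theorem~\ref{kast} and \eqref{cramer} remain available. In all cases $\M(Q\setminus S)=\M_\Gamma(S)$ for sets $S$ of orbits of dents with $|S|\equiv n\pmod2$.

Lift the orientation to $H$, and give an edge the sign $+$ if it points to its up-pointing triangle and $-$ otherwise. A function $\psi$ on $Q$ is the same as a $\Gamma_0$-invariant function on up-pointing triangles, and $K\psi$ is the signed sum of $\psi$ around each down-pointing triangle. Around a face of length $6$ or $10$, the product of the signs is $+$ exactly when the number of counterclockwise edges is odd. Since $|\Gamma|$ is even, the product is $-$ for the central face and $+$ for all others.

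Any other sign system with these face products differs from this one by sign changes at vertices, which are unique up to a global sign. If both systems are $\rho$-invariant, so are the sign changes, because $\rho$ has odd order. Such changes do not affect the assertions, so we may choose the signs as follows.

For SC, put $-$ on the edges that cross the horizontal axis to the right of the center. Extend $\psi_F$ as $h_3$ below the axis and as $h_2$ above it. For CSC, divide $H$ into the rhombus $\{x\ge a,\ z<a\}$ and its images under $\rho$ and $\rho^2$, and put $-$ on the edges between different rhombi. Extend $\psi_F$ as $h_3,h_1,h_2$ on the three rhombi respectively. It is $\rho$-invariant if $F$ is.

\emph{The equations.} Let $F$ be $\Phi^\Gamma$ or $\Psi$. Its degree is $-d-2$. The bounds of the two factors of $\Phi$ or $\Psi$ have difference $w'-w''$ equal to $(0,0,0)$, $(-1,-1,0)$ and $(-1,1,0)$ in cases I, II and III. By Lemma~\ref{triples}, $F$ is twisted with bounds $(A_1,A_2,A_3)$. The one exception is that for $F=\Phi^\Gamma$ and $\ep=-1$, the component $F_t$ may have a simple pole at $O_t$ when $X_t$ divides $\mu$. We return to this below.

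For SC, consider the up-pointing triangles just above the axis. By \eqref{tw} we have $h_3=-h_2$ on those to the right of the center, and $h_3=-h_1=h_2$ on those to its left. For CSC we have $h_3=-h_2$ on those with $z=a$ and $x\ge a$, and similarly along the other two cuts. Thus the signed sum around any down-pointing triangle is an ordinary sum of values of one $h_t$. It vanishes if no neighbor is missing.

Suppose that the missing neighbor is an outer triangle $m$ with $x_t=A_t$. By \eqref{hh} and \eqref{tw} the missing term is $\pm\Res_t(F_{t'}m)$ for some $t'\ne t$, and only auxiliary points contribute. This is $0$ for $F=\Psi$. The summand $\gamma\Phi$ of $\Phi^\Gamma$ contributes $\pm(\gamma^{-1}m)(\xi)$ if $\gamma s=t$, by \eqref{wave}, and nothing otherwise. By \eqref{extract}, applying $\langle\de^*\rangle$ leaves $\pm1$ at the vertex $\de$ of $Q$ and $0$ at all other dents.

It remains to treat the center in cases II and III. Write $F=\varphi fg$, where $f,g$ are the two factors and $\varphi$ is a scalar function. The function $W=f_tg_{t+1}-f_{t+1}g_t$ does not depend on $t$. The product $\varphi Wu$ is regular at $O_3$. For $F=\Phi$ it is also regular at $\xi$, because $f_s(\xi)=g_s(\xi)=0$. So its residues at $O_1$ and $O_2$ are $r$ and $-r$ for some $r$. At each of these two points, only the term of \eqref{diff} with the higher pole contributes to a residue against $u$. Therefore, at $u$,
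$$
h_2+h_3=r,\qquad h_1+h_2=0,\qquad h_3+h_1=\begin{cases}-r&\text{in case II,}\\ r&\text{in case III.}\end{cases}
$$
In case II we get $h_3(u)=0$, so the equation at $u/Z$ holds without the central edge. In case III we get $\psi_F(u)=h_2(u)=0$, so the vertex $u$ may be deleted.

The exceptional simple poles affect only the first identity in \eqref{hh}, and only when $X_{s+1}$ divides $\mu$ and $x_{s+1}=0$. Among the equations above, this concerns only the one at $X^{b-1}Y^{A_2-1}$ for SC, and the one at $X^{2a-1}Z^{a-1}$ and its rotations for CSC. These triangles lie in the orbit $\de_0$.

\emph{Conclusion.} If $\ep=0$, then $KG(\de,\cdot)=\pm\one_\de$ and $\M(Q)=P$, so (a) follows from \eqref{cramer}.

Let $\ep=-1$. Removing $\de_0$ forces the top and bottom rows for SC, and the outermost ring for CSC. Hence $\M(Q\setminus\de_0)=P>0$, and the kernel of $K$ is spanned by the vector of its signed maximal sub-Pfaffians. We have $K\kappa=0$, and $\kappa(\de_0)$ is a product of two nonzero leading coefficients from Lemma~\ref{triples}(a). This gives the formula for $\M_\Gamma(\de)$. Finally, the function $G(\de,\cdot)-\kappa\,G(\de,\de_0)/\kappa(\de_0)$ vanishes at $\de_0$. The invertible matrix of $Q\setminus\de_0$ maps it to $\pm\one_\de$ if $\de\ne\de_0$, and to $0$ if $\de=\de_0$. Now apply \eqref{cramer} to $Q\setminus\de_0$.
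\end{proof}

We turn to the groups containing $\tau$, for which $a=b$. Let $R$ be the upper half $\{z\ge a\}$ of $H$ if $\rho\notin\Gamma$, and the northern sixth $\{x<a,\ y<a\}$ if $\rho\in\Gamma$. If $\sigma\in\Gamma$, keep only the triangles with $x>y$. The \emph{free boundary} of $R$ is the part of its boundary on the axis of $\tau$ or of one of its conjugates in $\Gamma$. Invariant tilings correspond to tilings of $R$ in which lozenges may protrude across the free boundary. We represent each orbit by its dent in $R$. We leave aside TSSC with $a=1$, where $R$ is empty, $n=0$ and $P=1$.

Number the unit segments of the free boundary $1,\dots,N$. Go from left to right if $\rho\notin\Gamma$. If $\rho\in\Gamma$, go down the right side and then, for TS, up the left side. Let $u_i\in R$ and $u_i'\notin R$ be the two triangles on segment $i$. For TS the triangle at the center of $H$ occurs twice among the $u_i$; we call it the \emph{apex}.

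For a triple $F$ of degree $-d-2$, put
$$
I(f)=\Res_3\frac{F_2\,f}{X-Y},\qquad J(f)=(\Res_1+\Res_{X=Z})\frac{F_3\,f}{(Z-X)(Y-Z)} .
$$
Define $\psi_F$ on up-pointing triangles $m$ and down-pointing triangles $v$ by
$$
\psi_F(m)=I(Zm),\qquad
\psi_F(v)=\begin{cases}I((X-Y)\bar v)=h_2(\bar v)&\text{if }\rho\notin\Gamma,\\ J(XY\bar v)&\text{if }\rho\in\Gamma.\end{cases}
$$
Introduce symbols $\mathsf l_i,\mathsf r_i$, and define $l_i=\psi_F(\mathsf l_i)$ and $r_i=\psi_F(\mathsf r_i)$ by
$$
(l_i,r_i)=\begin{cases}
\big(-I(Yu_i),\ I(Xu_i)\big)&\text{if }\rho\notin\Gamma,\\
\big(-J(X^2\bar u_i),\ J(XZ\bar u_i)\big)&\text{if $\rho\in\Gamma$, on the right side,}\\
\big(-J(YZ\bar u_i),\ J(Y^2\bar u_i)\big)&\text{for TS, on the left side.}
\end{cases}
$$

\begin{prop}\label{free}
Let $\tau\in\Gamma$. Write $\bp^+=(\lceil p_1/2\rceil,\lceil p_2/2\rceil,\lfloor p_3/2\rfloor)$ and $\bp^-=\bp-\bp^+$. Let $\bq=\ba+\ep\mathbf e+(1,1,1)$ and $p=\lceil a/2\rceil$. For a dent $\de\in R$, let $\be$ be whichever of $\de,\bar\de$ points down, and let $s$ be its index. Define $\Phi$ and $\Psi$ by
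$$
\begin{array}{l|l|l}
\Gamma&\Phi&\Psi\\ \hline
{\rm S},\ {\rm TS}&T^{\ba,s}/L_\xi&(\pi^{(a+1,a+1,c)})^\Gamma\rule{0pt}{14pt}\\[3pt]
{\rm SSC}&T^{\ba^+,s}\,T^{\ba^-,s}/L_\xi&\mu^\ep\,\pi^{\bq^+}\pi^{\bq^-}\\[3pt]
{\rm TSSC}&T^{\ba^+,s}\,T^{\ba^-,s}/L_\xi&\mu^\ep\,\pi^{(p,p,p)}\pi^{(p+1,p+1,p+1)}
\end{array}
$$
Let $\nu=(\xi_1-\xi_2)/\xi_3$ if $s=3$, and $\nu=1$ otherwise. Put $\kappa=\psi_\Psi$, $G(\de,\cdot)=\langle\be\rangle\big(\nu\,\psi_{\Phi^\Gamma}(\cdot)\big)$, and
$$
E(\de,*)=\Big|\frac{\kappa(\de)}{2\kappa(\mathsf l_1)}\Big|,\qquad
E(\de,\zeta)=\bigg|G(\de,\zeta)-\frac{\kappa(\zeta)}2\Big(\frac{G(\de,\mathsf l_1)}{\kappa(\mathsf l_1)}+\frac{G(\de,\mathsf r_N)}{\kappa(\mathsf r_N)}\Big)\bigg| .
$$
Then the denominators are nonzero, $\M_\Gamma(\de)=P\,E(\de,*)$, and $\M_\Gamma(\de,\zeta)=P\,E(\de,\zeta)$ for $\de\ne\zeta$.
\end{prop}

\begin{proof}
\emph{The triples.} Let $F$ be $\Phi^\Gamma$ or $\Psi$, and write $\psi=\psi_F$. Lemma~\ref{triples} gives the following.
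\begin{itemize}
\item $F$ has degree $-d-2$, and $\gamma F=\sgn(\gamma)F$ for $\gamma\in\Gamma_0$.
\item $F$ has bounds $(a+c,a+c,2a+1)$ if $\rho\notin\Gamma$, and all bounds $2a+1$ if $\rho\in\Gamma$.
\item $F$ is plain if $\sigma\notin\Gamma$, and twisted for these bounds if $\sigma\in\Gamma$.
\end{itemize}
To check the twisted cases, note that at $O_1$ and $O_2$ the bounds of the two factors of $\Phi$ add up to $a+c$ and differ by at most one. The same holds for $\Psi$ in the class SSC. At $O_3$ the factors of $\Phi$ have bounds $2\lceil a/2\rceil$ and $2\lfloor a/2\rfloor$. At each zero of $\mu$, the bounds of the two factors $\pi$ of $\Psi$ add up to $2a+2\ep$ and are at most $a+1+\ep$.

\emph{The equations in $R$.} The values of $\psi$ on the three neighbors of any triangle add up to zero, since $X+Y+Z=0$. We examine the neighbors that lie outside $R$.

For $m$ just above the northern side, only auxiliary points contribute to $I(Zm)$. For $v$ just outside a lateral side of $H$, the triangle $\bar v$ is outer, and the same holds for $h_2(\bar v)$ by \eqref{hh}. (The left side occurs only for S, where $h_2=h_1$.) So $\kappa$ vanishes on all these triangles. By \eqref{wave} and \eqref{extract}, $G(\de,\cdot)$ is $\pm1$ on the one adjacent to $\de$, and $0$ on the others adjacent to $R$. Here $\nu$ cancels the factor $Z/(X-Y)$ in $I(Zm)$.

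If $\sigma\in\Gamma$, then $\psi$ vanishes on the triangles with $x=y$ in the upper half of $H$. Indeed, for an up-pointing one, applying $\sigma$ gives
$$
I(Zm)=-\Res_3\frac{F_1Zm}{X-Y}=-I(Zm),
$$
where the last step uses that $F$ is twisted and $z+1\ge a+1$. For a down-pointing one, $m=\bar v$ has $x=y\ge A_1/2$. For SSC, \eqref{tw} gives $\psi(v)=-\Res_1(F_3m)$. Now $\Res_1(F_3m)$ equals $\Res_2(F_3m)$ by symmetry, and $-\Res_2(F_3m)$ by the residue theorem, so it is zero. For TSSC the same argument applies to $J(XYm)$, with $\Res_2+\Res_{Y=Z}$ in place of $\Res_2$.

\emph{The free boundary.} Let $\theta_i=-1$ if $u_i=u_{i+1}$ is the apex, and $\theta_i=1$ otherwise. We claim that
\begin{equation}\label{chain}
\psi(u_i)=l_i-r_i,\qquad\psi(u_i')=l_i+r_i,\qquad l_{i+1}=-\theta_ir_i .
\end{equation}
The first identity is immediate, as is the third away from the apex. So is the second if $\rho\notin\Gamma$, since then $u'_i=\bar u_i$.

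Let $\rho\in\Gamma$ and $m=\bar u_i$. On the right side $m$ has $y=a$, and $u_i'=\rho^{-1}m$. Since $\rho F=F$,
$$
l_i+r_i=\Res_1\frac{F_3Xm}{Y-Z}=\Res_3\frac{F_2Zu_i'}{X-Y}=\psi(u_i').
$$
On the left side $m$ has $x=a$, we have $u_i'=\rho m$, and $F$ is plain. The residue theorem gives
$$
l_i+r_i=-\Res_2\frac{F_3Ym}{Z-X}=-\Res_3\frac{F_1Zu_i'}{X-Y}=\psi(u_i').
$$
At the apex $r_i-l_{i+1}=-J(Z\Pi)$, where $\Pi=(XYZ)^a$. Since $3Z=(Z-X)-(Y-Z)$,
$$
3J(Z\Pi)=\Res_1\frac{F_3\Pi}{Y-Z}+\Res_2\frac{F_3\Pi}{Z-X}=\Res_2\frac{(F_1+F_3)\Pi}{Z-X}=0,
$$
because $F_1+F_3=-F_2$ is regular on $\{O_2\}\cup\Xi_2$. This proves \eqref{chain}.

\emph{The graph.} We replace the free boundary by a chain of triangles, a standard device (compare \cite{AC}). Orient the dual graph of $R$ away from the color class of the $u_i$. Add vertices $\mathsf w_i,\mathsf l_i,\mathsf r_i$ and edges
$$
u_i\to\mathsf w_i\to\mathsf l_i\to\mathsf r_i\to\mathsf w_i,\qquad \mathsf r_i\to\mathsf l_{i+1},
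$$
reversing the last edge if $\theta_i=-1$. If the number of vertices is now even, let $*=\mathsf r_N$. Otherwise add a vertex $*$ and an edge $\mathsf r_N\to*$. Call the resulting graph $Q$.

Draw $Q$ with the chain below $R$ and $i$ increasing to the right. The hexagons, the triangles and the heptagons between consecutive triangles each have three counterclockwise edges, and the pentagon at the apex has one. So Theorem~\ref{kast} applies.

Encode a lozenge protruding across segment $i$ by the edge $u_i\mathsf w_i$. Working from left to right, a tiling then extends in exactly one way to a matching that covers all new vertices except possibly $*$. Hence, for a set $S$ of dents in $R$,
\begin{equation}\label{parity}
\M_\Gamma(S)=\begin{cases}\M(Q\setminus S)&\text{if $|S|$ is even,}\\ \M(Q\setminus(S\cup\{*\}))&\text{if $|S|$ is odd.}\end{cases}
\end{equation}
Also $\M(Q)=P$. When $\ep=1$ this holds because, in the region belonging to $\ba+\mathbf e$, the top row is forced from the vertical axis outwards, and removing it leaves $R$.

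Put $\psi(\mathsf w_i)=\psi(u_i')$, and $\psi(*)=-r_N$ if $*\ne\mathsf r_N$. By \eqref{chain}, the restriction of $K\psi$ to the new vertices is $-l_1\one_{\mathsf l_1}\pm r_N\one_*$. Let $\chi$ vanish on $R$ and on the $\mathsf w_i$, with $\chi(\mathsf l_i)=\chi(\mathsf r_i)=\theta_1\cdots\theta_{i-1}$, and with $\chi(*)=\chi(\mathsf r_N)$. Then $K\chi=\one_{\mathsf l_1}\pm\one_*$. Set $\hat\psi=\psi+l_1\chi$, which agrees with $\psi$ on $R$. We conclude that there is a fixed sign $\theta$ such that, with $\lambda(\psi)=\pm(l_1+\theta r_N)$,
\begin{equation}\label{final}
K\hat\kappa=\lambda(\kappa)\one_*,\qquad K\hat G(\de,\cdot)=\pm\one_\de+\lambda(G(\de,\cdot))\one_* .
\end{equation}

\emph{Conclusion.} The function $\kappa$ is not zero on $Q$. By Lemma~\ref{triples}(a), the pole of $\Psi_2$ at $O_3$ has exact order $e$, where $e=2a+1$ if $\sigma\notin\Gamma$ and $e=2a+\ep$ otherwise. So $\kappa$ is nonzero on every up-pointing triangle with $z=e-2$. One of these lies in $R$ or among the $u_i'$, with two exceptions. For SSC with $a=1$ and $\ep=0$, the value $\kappa(\mathsf l_1)$ is itself a nonzero residue at a simple pole. For TSSC with $a=2$, we have $\Psi_3=2(X-Y)/(XY)^4$ and $\kappa(\mathsf l_1)=1/2$.

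If $\hat\kappa$ were zero, then $\kappa(u_1)=\kappa(\mathsf w_1)=0$, so $\kappa(\mathsf l_1)=0$ by \eqref{chain}, and $\kappa=\hat\kappa=0$. Thus $\hat\kappa\ne0$, and $\lambda(\kappa)\ne0$ because $K$ is invertible. Skew-symmetry gives
$$
0=\kappa^{T}K\kappa=\kappa(\mathsf r_N)^2-\kappa(\mathsf l_1)^2 .
$$
Therefore $\kappa(\mathsf l_1)=\theta\kappa(\mathsf r_N)\ne0$, and so
$$
\lambda(\kappa)=\pm2\kappa(\mathsf l_1),\qquad
\frac{\lambda(\psi)}{\lambda(\kappa)}=\frac12\Big(\frac{\psi(\mathsf l_1)}{\kappa(\mathsf l_1)}+\frac{\psi(\mathsf r_N)}{\kappa(\mathsf r_N)}\Big).
$$
Divide the first equation in \eqref{final} by $\lambda(\kappa)$, and use it to eliminate $\one_*$ from the second. The two formulas now follow from \eqref{cramer} and \eqref{parity}.
\end{proof}

Each residue in these propositions is a Laurent coefficient of a product of boundedly many factors. Each factor is a sum \eqref{pi} or a power of a linear form. Expanding by the binomial theorem therefore writes $G$ and $\kappa$ in terms of the finite sums described after Theorem~\ref{six}.

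As an example, take $a=b=c=2$. For TS we have $\Psi_3=6(X^3-X^2Y+XY^2-Y^3)/(XY)^5$, so $|\kappa(\de)|=9/2$ and $|\kappa(\mathsf l_1)|=15/4$. As $P=5$, there are three totally symmetric tilings with one orbit of dents. For SC we have $P=4$, and the numbers $4E(\de,\zeta)$ for fixed $\de$ are $1,1,0,1,3$ in cyclic order, starting with the other dent on the same side. When all six orbits are removed, \eqref{main} gives $4\cdot16/4^3=1$, which counts the only tiling of the remaining six-pointed star.

\section{Proof of the main results}

We use Ciucu's extension of Kuo's condensation.

\begin{theo}[{\cite[Theorem 2.1]{Ciu}}]\label{cond}
If the vertices $v_1,\dots,v_{2r}$ of a plane graph $Q$ lie on one face in this cyclic order, and $\M(Q)>0$, then
$$
\frac{\M(Q\setminus\{v_1,\dots,v_{2r}\})}{\M(Q)}=\Pf\bigg[\Big(\frac{\M(Q\setminus\{v_i,v_j\})}{\M(Q)}\Big)_{1\le i<j\le2r}\bigg].
$$
\end{theo}

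\begin{proof}[Proof of Theorem~\ref{six}]
If $\tau\in\Gamma$, apply Theorem~\ref{cond} to the graph in the proof of Proposition~\ref{free}, with the vertices $\de_1,\dots,\de_n$, followed by $*$ if $n$ is odd. By \eqref{parity} and Proposition~\ref{free}, the result is \eqref{main}.

For SC and CSC, take the graph $Q$ in the proof of Proposition~\ref{rot}. If $n$ is even, apply Theorem~\ref{cond} directly. If $n$ is odd, first attach a pendant vertex $*$ to $\de_0$ in the outer face. The new graph has $\M(Q\setminus\de_0)=P$ perfect matchings. Deleting $\de$ and $*$ leaves $\M_\Gamma(\de)$ matchings. Deleting $\de$ and $\zeta$ leaves $\M_\Gamma(\de_0,\de,\zeta)$ matchings, or none if $\de_0\in\{\de,\zeta\}$. Deleting $\de_1,\dots,\de_n,*$ leaves $\M_\Gamma(H\setminus D)$ matchings. So \eqref{main} follows from Proposition~\ref{rot}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
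Delete from the dual graph of $H$ the triangles fixed by a reflection in $\Gamma$, and let $Q$ be the quotient by $\Gamma$. Invariant tilings correspond to perfect matchings of $Q$ with the dents deleted. The graph $Q$ is bipartite, and its bounded faces have length $6$ or $2$. Let $B$ be its biadjacency matrix, with rows indexed by down-pointing triangles. By Theorem~\ref{kast}, each square submatrix obtained by deleting dents has determinant equal, up to sign, to the corresponding number of tilings.

For a function $f$ on the up-pointing triangles of $H$, let $f^\Gamma=\sum_\gamma\sgn(\gamma)f\circ\gamma$. It vanishes on the deleted triangles. We regard it as a function on $Q$, using one fundamental sector if $\sigma\in\Gamma$. Then $Bf^\Gamma$ is the sum of $f^\Gamma$ around each down-pointing triangle.

Take the column of $\be$ in the inverse biadjacency matrix of $H_\be$. Its entry at $\al$ is \eqref{gbeta}. The absolute value comes from \eqref{cramer}. For the sign, join $\al$ to $\be$ by a new edge closing a face of length $2\ell$; its Kasteleyn sign is $(-1)^{\ell+1}$. Extend this column by zero to $H$. No down-pointing triangle of $H\setminus H_\be$ has a neighbor in $H_\be$, so $Bg_\be^\Gamma=\pm\one_\be$.

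Let $\bp$ be as in \eqref{pj}. The plain triple $\pi^\bp$ has degree $-d-2$ and bounds $d+2-p_s\le A_s$. Its function $h=h_1=h_2=h_3$ vanishes wherever $x_s\ge d+2-p_s$, and in particular on outer triangles. Reading off a coefficient in \eqref{pi} shows that $-h/\binom{p_1+p_2-2}{p_1-1}$ extends \eqref{kappaj}. Hence $B\kappa_j^\Gamma=0$.

Let $m_j=X^{c+j}Z^{A_3-j-1}$ be the dent at the right end of the row $z=A_3-j-1$. The function $\kappa_j$ vanishes above this row and is alternately $\pm1$ on it. If $\rho\in\Gamma$, then $k\ge3j+3$ gives $p_1,p_2>p_3$, so the rotated copies of $\kappa_j$ vanish on and above this row. Thus, for $i,j\in\mathcal J$,
\begin{equation}\label{tri}
\kappa_j^\Gamma(m_j)=\pm\omega,\qquad \kappa_j^\Gamma(m_i)=0\quad\text{if }i<j .
\end{equation}

Deleting the $m_j$ with $j\in\mathcal J$ forces the top $k_0$ rows of $Q$ one after another. A row with $j\in\mathcal J$ is forced from its end, and any other row is forced from the vertical axis. What remains is the quotient graph of the hexagon with sides $\ba$. If $\ep=1$, the same graph results from that of $\ba+\mathbf e$ by removing forced edges. So it has $P>0$ perfect matchings. In particular $B$ has $|\mathcal J|$ more columns than rows, which proves the first assertion.

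Append to $B$ the rows $\one_{m_j}$, $j\in\mathcal J$. This gives a square matrix $\tilde B$ with $|\det\tilde B|=P$. By Jacobi's identity for complementary minors, $\M_\Gamma(H\setminus D)/P$ is the absolute value of the minor of $\tilde B^{-1}$ with rows $\al_i$ and with columns indexed by the $\be_i$ and the appended rows. The latter columns form a basis of $\ker B$. By \eqref{tri}, the $\kappa_j^\Gamma$ arise from this basis by a triangular matrix of determinant $\pm\omega^{|\mathcal J|}$. The column of $\be_i$ equals $\pm g_{\be_i}^\Gamma$ modulo $\ker B$. Column operations give the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{factor}]
Let $\de,\zeta$ be dents of type $\al$ with indices $s,t$. In Proposition~\ref{rot} we have $\psi_\Phi(\zeta)=\pm h_t(\zeta)$ by \eqref{tw}, with a sign that depends only on $\zeta$. The auxiliary point contributes to $h_t$ only if $t+1=s$, and then it contributes $\pm\zeta(\xi)$. In that case the exponent of $X_{s+1}$ in $\zeta$ exceeds $d-A_s$, and so it exceeds the exponent of $X_{s+1}$ in $\de^*$. Hence $\langle\de^*\rangle\zeta(\xi)=0$. Since $XYZ\,\de\,\de^*=X^{A_1}Y^{A_2}Z^{A_3}$, we obtain
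$$
\pm G(\de,\zeta)=\Res_{\xi=O_{s+1}}\Res_{\eta=O_{t+1}}\frac{\de(\xi)\zeta(\eta)}{L_\xi(\eta)}
\prod_{\bp=\ba',\,\ba''}C_\bp\big(U^\bp_s(\xi)V^\bp_t(\eta)-V^\bp_s(\xi)U^\bp_t(\eta)\big).
$$
The two residues commute: either they are taken at different points, or $s=t$ and $L_\xi(\eta)$ cancels. The right side therefore defines a skew-symmetric matrix.

By the proof of Proposition~\ref{rot}, this matrix agrees with $K^{-1}$ on the dents, up to the signs of rows and columns. By Jacobi's identity and Theorem~\ref{kast}, its Pfaffian on $\de_1,\dots,\de_n$ is $\pm\M_{\rm SC}(H\setminus D)/P$. Take the residues outside the Pfaffian, and apply the homogeneous form of Okada's identity \cite{Oka}
$$
\Pf\bigg[\Big(\frac{(f_j-f_i)(g_j-g_i)}{t_j-t_i}\Big)_{1\le i<j\le n}\bigg]
=\pm\frac{\det(t_i^r\mid f_it_i^r)\,\det(t_i^r\mid g_it_i^r)}{\prod_{i<j}(t_j-t_i)},
$$
in which $1\le i\le n$ and $0\le r<n/2$. Since $P=\PP(\ba')\PP(\ba'')$, the theorem follows.
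\end{proof}

\section{Concluding remarks and an open problem}

Theorems~\ref{six} and~\ref{four} cover every lattice hexagon, every symmetry class and every invariant set of dents. In each case the order of the matrix is at most one more than the number of orbits of dents, however large the hexagon is.

In Theorem~\ref{four} the entries are signed sums of at most six products or single sums. The entries in Theorem~\ref{six} are explicit, but in general they involve multiple sums, and we have not shown that this is necessary. It remains open for which of these six classes there is a Pfaffian of the same order whose entries are single sums.

\end{document}
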